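# Wilton's bound uniformly in the weight, by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godber proved that the Hecke eigenvalues of a cusp form of weight $k$ satisfy $\sum_{n\le N}\lambda(n)e(n\alpha)\ll (kN)^{1/2+\varepsilon}$, uniformly in $\alpha$ and in the form. We give a short, self-contained proof using Parseval's identity and the Cauchy–Schwarz inequality. It needs no summation formula, oscillatory integral estimate, uniform sup-norm bound or Deligne bound. The same argument gives Godber's theorems for Maass forms and for nonlinear phases. A separate argument gives his theorem for symmetric squares without stationary phase.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and $\Gamma=SL_2(\mathbb Z)$. Let
$$f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz)$$
be a holomorphic cusp form of weight $k$ for $\Gamma$. The main theorem of Godber [G, Theorem 1.1] is the following.

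**Theorem 1.** *Suppose that $f$ is a Hecke eigenform with $\lambda(1)=1$. For all $\alpha\in\mathbb R$, $N\ge1$ and $\varepsilon>0$,*
$$\sum_{n\le N}\lambda(n)e(n\alpha)\ll_\varepsilon (kN)^{1/2+\varepsilon}.$$

In terms of the analytic conductor $\mathfrak q_f\asymp k^2$, this is the bound $N^{1/2+\varepsilon}\mathfrak q_f^{1/4+\varepsilon}$.

### Previous work

For fixed $f$, the bound $O_f(N^{1/2}\log 2N)$ goes back to Wilton [W]. Versions with weaker polynomial dependence on the form appear in [Ha, Proposition 3.1] and, for Maass forms, in [I2, §8.3]. I know of no improvement of the exponents in Theorem 1, and I know of two proofs of it.

1. Godber's proof uses rational approximation, Voronoi summation, Stirling's expansion and stationary phase. A degenerate stationary point leads to the Airy function, and Deligne's bound controls the resulting short sums.
2. The simplest previous proof is due to Templier and is reported in a footnote of [G]. It feeds Xia's theorem $\|y^{k/2}f\|_\infty\ll k^{1/4+\varepsilon}\|f\|_2$ [X] into the problem. Xia's proof locates the short range of $n$ on which the Fourier series concentrates and applies Deligne's bound there.

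Both proofs rely on sharp pointwise estimates and on Deligne's theorem.

### What is new

We show that neither ingredient is needed. The factor $k^{1/2}$ comes from an inequality that holds for every cusp form. Put
$$D(s)=\sum_{n\ge1}|\lambda(n)|^2n^{-s}.$$

**Proposition 2.** *For every cusp form $f$ of weight $k$ for $\Gamma$, eigenform or not, and all $\alpha\in\mathbb R$, $N\ge1$ and $0<\varepsilon\le\frac14$,*
$$\Big|\sum_{n\le N}\lambda(n)e(n\alpha)\Big|^2\ll_\varepsilon D(1+\varepsilon)\,k\,N^{1+\varepsilon}(\log 2N)^2 .$$

Wilton's method recovers the coefficients by integrating along a horizontal line. We integrate over the whole strip instead, so that an $L^2$ bound can replace the sup-norm bound. The required $L^2$ bound holds for any $\Gamma$-invariant function.

Theorem 1 then follows from the standard estimate $D(1+\varepsilon)\ll k^{2\varepsilon}$, which we also prove in a few lines. Thus Section 2 is a complete proof of Theorem 1. It uses only these facts about modular forms:

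- every $\Gamma$-orbit meets the region $y\ge\sqrt3/2$;
- $y^{k/2}|f|$ is $\Gamma$-invariant, bounded, and exponentially decaying as $y\to\infty$ (no uniformity in $f$ is needed);
- the Hecke relation.

Sections 3 and 4 prove the other three theorems in the introduction of [G]. They are not needed for Theorem 1.

### Sources of ideas

Counting how often a region covers the fundamental domain is a standard way to obtain mean-square bounds; see [I2, Theorem 3.2]. Related $L^2$ methods appear in work of Bernstein and Reznikov [BR], and weighted norms like ours are studied by He [He]. The squaring argument in §2.3 is due to Iwaniec [I1].

## 2. Proof of Theorem 1

Fix $0<\varepsilon\le\frac14$. Implied constants depend only on $\varepsilon$. Write $z=x+iy$ and put
$$P=\{z:\ |x|\le\tfrac12,\ y>0\},\qquad d\nu=y^{\varepsilon}\,\frac{dx\,dy}{y}.$$
Let $\|\cdot\|$ be the norm of $L^2(P,\nu)$. For a function $U$ of $y$ alone,
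$$\|U(ty)\|^2=t^{-\varepsilon}\|U\|^2\qquad(t>0).\tag{1}$$

### 2.1. An inequality for invariant functions

**Lemma 3.** *Let $\Phi\ge0$ be a continuous $\Gamma$-invariant function on the upper half-plane. Uniformly for $\alpha\in\mathbb R$,*
$$\int_P\Phi(z+\alpha)\,\frac{d\nu}{|z|}\ \ll\ M:=\int_{1/10}^\infty\int_0^1\Phi(z)\,\frac{dx\,dy}{y}.$$

*Proof.* Any square $B=[a,a+Y]\times[Y,2Y]$ has hyperbolic diameter less than $2$. Choose $\gamma\in\Gamma$ taking a point of $B$ to a point $x_0+iy_0$ with $y_0\ge\sqrt3/2$. Since $\sinh2<4$ and $e^2<8$, the set $\gamma B$ lies in the region
$$|x-x_0|\le4y_0,\qquad y\ge y_0/8>1/10.$$
By invariance and periodicity,
$$\int_B\Phi\,\frac{dx\,dy}{y^2}\le(8y_0+1)\int_{y_0/8}^\infty\int_0^1\Phi\,\frac{dx\,dy}{y^2}\ll M.\tag{2}$$

Tile the part $y\le1$ of $P$ by the squares $[jY,(j+1)Y]\times[Y,2Y]$, where $Y=2^{-m}$, $m\ge1$ and $-2^{m-1}\le j<2^{m-1}$. On such a square,
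$$\frac{d\nu}{|z|}\ll\frac{2^{-m\varepsilon}}{1+|j|}\,\frac{dx\,dy}{y^2}.$$
Apply (2) to the translates of these squares by $\alpha$. The total contribution is $\ll M\sum_{m\ge1}m2^{-m\varepsilon}\ll M$. The part $y\ge1$ contributes at most $M$, since $y^\varepsilon\le|z|$ there. ∎

### 2.2. Proof of Proposition 2

Let $W(y)=c\,y^{k/2}e^{-2\pi y}$, with $c>0$ chosen so that $\|W\|=1$. The recurrence for the gamma function gives $\|yW\|^2=(k+\varepsilon)(k+1+\varepsilon)/(4\pi)^2$. Also $yW'=(k/2-2\pi y)W$. Hence
$$\|yW\|+\|yW'\|\ll k.\tag{3}$$
This is the only estimate for $W$ that we need.

Put
$$F(z)=c\,y^{k/2}f(z)=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}\,W(ny)e(nx).$$
Then $|F|$ is $\Gamma$-invariant, bounded and exponentially decaying. By Parseval's identity and (1),
$$D(1+\varepsilon)=\|F\|^2<\infty .$$

Let $v(t)$ be the continuous function that equals $1$ on $[0,N]$, is linear on $[N,2N]$, and vanishes for $t\ge 2N$. Define
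$$b_t(y)=v(t)\,t^{1/2+\varepsilon}\,W(ty),\qquad K(z)=\sum_{n\ge1}b_n(y)e(-nx).$$
By orthogonality and (1),
$$S(\alpha):=\sum_{n\ge1}\lambda(n)v(n)e(n\alpha)=\int_PF(z+\alpha)K(z)\,d\nu .$$
Apply Lemma 3 to $\Phi=|F|^2$, for which $M\ll\|F\|^2$. Using Cauchy–Schwarz twice, we get
$$|S(\alpha)|^2\le\int_P|F(z+\alpha)|^2\frac{d\nu}{|z|}\ \int_P|z|\,|K|^2\,d\nu\ \ll\ D(1+\varepsilon)\,\|K\|\,\big(\|xK\|+\|yK\|\big).\tag{4}$$

Two of these norms are given directly by Parseval's identity, (1) and (3):
$$\|K\|^2\le\sum_{n\le2N}n^{1+\varepsilon}\ll N^{2+\varepsilon},\qquad \|yK\|^2\le\|yW\|^2\sum_{n\le2N}n^{\varepsilon-1}\ll k^2N^{\varepsilon}.$$

For the third, note that $|x|\le|1-e(-x)|$ on $P$. Multiplying $K$ by $1-e(-x)$ replaces its coefficients by their successive differences. Therefore
$$\|xK\|^2\le\|b_1\|^2+\sum_{n\ge2}\|b_n-b_{n-1}\|^2\le1+\int_1^{2N}\|\partial_tb_t\|^2\,dt .$$
Here
$$\partial_tb_t(y)=t^{\varepsilon-1/2}\Big[\big(tv'(t)+(\tfrac12+\varepsilon)v(t)\big)W(ty)+v(t)\,ty\,W'(ty)\Big].\tag{5}$$
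Since $|tv'(t)|\le2$, (1) and (3) give $\|\partial_tb_t\|^2\ll k^2t^{\varepsilon-1}$. Thus $\|xK\|^2\ll k^2N^\varepsilon$, and (4) becomes
$$|S(\alpha)|^2\ll D(1+\varepsilon)\,k\,N^{1+\varepsilon}\qquad\text{for all }\alpha.$$

Finally, $v(n)=1$ for $n\le N$, so
$$\sum_{n\le N}\lambda(n)e(n\alpha)=\int_{-1/2}^{1/2}S(\alpha+x)\sum_{n\le N}e(-nx)\,dx.\tag{6}$$
The inner sum is $\ll\min(N,1/|x|)$, so its $L^1$ norm is $O(\log2N)$. This proves Proposition 2. ∎

### 2.3. The mean square

It remains to show that a normalized eigenform satisfies
$$D(1+\varepsilon)\ll k^{2\varepsilon}.\tag{7}$$
This is immediate from Deligne's bound, but Lemma 3 gives an elementary proof.

First, $\|F\|^2\ll\|y^{\varepsilon/2}F\|^2$. For the part $y\ge1$ of the integral this is trivial. For the part $y\le1$, where $|z|\le2$, it follows from Lemma 3, because $M\ll\|y^{\varepsilon/2}F\|^2$. Parseval's identity, Hölder's inequality and (3) now give
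$$D(1+\varepsilon)\ll D(1+2\varepsilon)\,\|y^{\varepsilon/2}W\|^2\le D(1+2\varepsilon)\,\|yW\|^{\varepsilon}\ll k^\varepsilon D(1+2\varepsilon).\tag{8}$$

Next put $s=1+2\varepsilon$. Multiply the Hecke relation
$$\lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2)$$
by $(mn)^{-s/2}$ and take the $\ell^2$ norm over pairs $(m,n)$. Write $m=da$ and $n=db$. The triangle inequality and the divisor bound give
$$D(s)\le\sum_{d\ge1}d^{-s}\Big(\sum_{a,b\ge1}\frac{|\lambda(ab)|^2}{(ab)^s}\Big)^{1/2}\ll D(1+\varepsilon)^{1/2}.$$
Inserting this in (8) yields $D(1+\varepsilon)\ll k^\varepsilon D(1+\varepsilon)^{1/2}$. Since $D(1+\varepsilon)$ is finite, (7) follows.

Proposition 2 and (7) prove Theorem 1. ∎

## 3. Maass forms and nonlinear phases

The same proof gives the next statement, which contains Theorems 1.2 and 1.4 of [G]. In the latter theorem the implied constant depends on the form, on $\beta$ and on $\theta$. Here it depends only on $\varepsilon$.

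**Theorem 4.** *Let $\lambda(n)$ be the Hecke eigenvalues of either a holomorphic cuspidal eigenform of weight $k$ for $\Gamma$, or a Hecke–Maass cusp form for $\Gamma$ with Laplace eigenvalue $\frac14+T^2$. Put $\kappa=k$ or $\kappa=1+|T|$ respectively. For $\alpha,\beta\in\mathbb R$, $0\le\theta<1$, $N\ge1$ and $\varepsilon>0$,*
$$\sum_{n\le N}\lambda(n)e(\alpha n+\beta n^\theta)\ll_\varepsilon(\kappa N)^\varepsilon N^{1/2}\big(\kappa+|\beta|N^\theta\big)^{1/2}.$$

*Proof.* In the Maass case, $T$ is real and we may take the form to be even or odd. A constant multiple of it is
$$F(z)=\sum_{n\ne0}\frac{\lambda(n)}{\sqrt{|n|}}W(|n|y)e(nx),\qquad W(y)=c\sqrt y\,K_{iT}(2\pi y),$$
where $|\lambda(-n)|=|\lambda(n)|$, $W$ is real, and $\|W\|=1$. The terms with $n<0$ contribute nothing to the integral against $K$, and they double $\|F\|^2$ and $\|y^{\varepsilon/2}F\|^2$. So only (3) needs a new proof.

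The Laplace eigenvalue equation gives
$$y^2W''=(4\pi^2y^2-\tfrac14-T^2)W.$$
Multiply by $Wy^{\varepsilon-1}$ and integrate by parts over $(0,\infty)$. There are no boundary terms, since $W$ and $yW'$ tend to $0$ at $0$ and decay exponentially at infinity. We obtain
$$\|yW'\|^2+4\pi^2\|yW\|^2=T^2+\tfrac14+\tfrac12\varepsilon(1+\varepsilon).$$
Thus (3), and with it all of Section 2, holds with $\kappa$ in place of $k$.

For either kind of form, now replace $v(t)$ by $v(t)e(\beta t^\theta)$ in §2.2. The only estimate that changes is the bound for $tv'(t)$ in (5), which becomes $O(1+|\beta|N^\theta)$. Hence $\|xK\|\ll(\kappa+|\beta|N^\theta)N^{\varepsilon/2}$. The theorem follows from (4), (6) and (7). ∎

## 4. Symmetric squares

Let $f$ be as in Theorem 1. Let $A(m,n)$ be the coefficients of its symmetric-square lift, with $A(1,1)=1$.

**Theorem 5** ([G, Theorem 1.3]). *For $\alpha\in\mathbb R$, $N\ge1$ and $\varepsilon>0$,*
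$$\sum_{n\le N}A(1,n)e(n\alpha)\ll_\varepsilon N^{3/4+\varepsilon}k^{1/2}.$$

Like Miller [M], Li and Young [LY], and Godber, we start from rational approximation and Voronoi summation. We replace the stationary phase analysis and its case distinctions by three $L^2$ bounds.

### 4.1. Quoted results

This section uses Deligne's bound $A(m,n)\ll(mn)^\varepsilon$. It also uses Weil's bound $\mathrm{Kl}(a,b;c)\ll c^{1/2+\varepsilon}$ for the classical Kloosterman sum with $(a,c)=1$, and the following Voronoi formula.

For $\psi\in C_c^\infty(0,\infty)$ with Mellin transform $\tilde\psi$, and for $\sigma>-1$, put
$$V_\pm\psi(x)=\frac1{2\pi i}\int_{(\sigma)}G_\pm(s)\tilde\psi(-s)x^{-s}\,ds,\qquad G_\pm(s)=\frac{e^{\mp i\pi s/2}\,\Gamma(s+1)\Gamma(s+k)}{(2\pi)^{3s+2}\,\Gamma(k-1-s)}.$$
If $q\ge1$ and $a\bar a\equiv1\pmod q$, then
$$\sum_{n\ge1}A(1,n)e\Big(-\frac{an}q\Big)\psi\Big(\frac nN\Big)=\sum_\pm\sum_{d\mid q}\frac qd\sum_{n\ge1}\frac{A(n,d)}n\,\mathrm{Kl}\Big(\bar a,\pm n;\frac qd\Big)\,V_\pm\psi\Big(\frac{nd^2N}{q^3}\Big).\tag{9}$$

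This is [MS1, Theorem 1.18] with representation parameters $(1-k,k-1,0)$ and $(1,0,1)$; see [MS2, §5]. To match notation, put
$$\gamma_\delta(u)=(2\pi)^{-u}\Gamma(u)\big(e^{i\pi u/2}+(-1)^\delta e^{-i\pi u/2}\big).$$
The multiplier given by that theorem is
$$\tfrac12\sum_{\eta=0,1}(\mp1)^\eta\,\gamma_{1+\eta}(s+k)\,\gamma_\eta(s+2-k)\,\gamma_{1+\eta}(s+1).$$
Since $k$ is even, the reflection formula reduces this to $G_\pm(s)$.

### 4.2. The dual sum

Fix a smooth function $w$ supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,1]$.

**Lemma 6.** *Let $\xi\in\mathbb R$, $\psi(t)=w(t)e(\xi t)$ and $\Psi=V_\pm\psi$. Put $X=1+|\xi|$ and $R=k^2+X^3$. For $h>0$ and $Z\ge1$,*
$$\sum_{n\le Z}\frac{|\Psi(nh)|}n\ll R^{1/2}+(hX\log2Z)^{1/2}.$$
*Moreover, $\Psi(x)\ll k^2X^5x^{-1/2}$.*

*Proof.* Since $|\Gamma(\frac12+i\tau)|^2=\pi/\cosh\pi\tau$, we have $|G_\pm(s)|\le1$ on $\operatorname{Re}s=-\frac12$. By Plancherel's theorem, every $\phi\in C_c^\infty(0,\infty)$ satisfies
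$$\|V_\pm\phi\|_*^2:=\int_0^\infty|V_\pm\phi(x)|^2\frac{dx}{x^2}\le\int_0^\infty|\phi(t)|^2\,dt.\tag{10}$$
The recurrence for the gamma function gives
$$G_\pm(s)=\mp i(2\pi)^{-3}s\big((k-1)^2-s^2\big)G_\pm(s-1).\tag{11}$$

Let $E=t\,d/dt$, so that $\widetilde{E\psi}(-s)=s\tilde\psi(-s)$. Then $x\Psi'=-V_\pm(E\psi)$. By (11) we also have $x\Psi=V_\pm(L\psi)$, where
$$L=\mp i(2\pi)^{-3}\,t^{-1}E\big((k-1)^2-E^2\big).$$
Direct differentiation gives $E\psi=O(X)$ and $L\psi=x_0\psi+O(R)$, with $x_0=\pm(k-1)^2\xi/(4\pi^2)$. Hence (10) yields
$$\|\Psi\|_*\ll1,\qquad\|x\Psi'\|_*\ll X,\qquad\|(x-x_0)\Psi\|_*\ll R.\tag{12}$$

Put $g(x)=|\Psi(x)|^2/x$. Cauchy–Schwarz and (12) give
$$\int_0^\infty|\Psi|\frac{dx}x\ll R\Big(\int_{\mathbb R}\frac{dx}{R^2+(x-x_0)^2}\Big)^{1/2}\ll R^{1/2},\qquad\int_0^\infty|g'|\,dx\ll X.\tag{13}$$

We pass from integrals to sums as in Gallagher's proof of the large sieve [Ga]. Let $I_n=[nh,(n+1)h]$ and $\rho_n=\int_{I_n}|g'|\,dx$. For $x\in I_n$ we have $g(nh)\le g(x)+\rho_n$, and therefore
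$$|\Psi(nh)|\le|\Psi(x)|+(nh\rho_n)^{1/2}.$$
Since $\int_{I_n}dx/x\ge1/(2n)$, averaging over $I_n$ gives
$$\frac{|\Psi(nh)|}n\le2\int_{I_n}|\Psi|\frac{dx}x+\Big(\frac{h\rho_n}n\Big)^{1/2}.$$
Sum over $n\le Z$ and use Cauchy–Schwarz and (13). This proves the first assertion.

For the second, take $\sigma=\frac12$. On this line $G_\pm(s)\ll k^2|s|^3$ by (11), and $\tilde\psi(-s)\ll X^5|s|^{-5}$ by integration by parts. ∎

### 4.3. Proof of Theorem 5

Let $0<\varepsilon\le\frac14$. By the device (6) and dyadic summation, it suffices to prove, uniformly in $\alpha$, that
$$\Sigma:=\sum_{n\ge1}A(1,n)e(n\alpha)w(n/N)\ll N^{3/4+O(\varepsilon)}k^{1/2}.$$
For $N\le k^2$ this follows from Deligne's bound, so assume $N>k^2$.

Put $Q=N^{1/2}k^{-1/3}$. By Dirichlet's approximation theorem, write
$$\alpha=-\frac aq+\frac\xi N,\qquad (a,q)=1,\quad 1\le q\le Q,\quad|\xi|\le \frac N{qQ}.$$
In the notation of Lemma 6 we have $qX\le2N/Q$. Hence
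$$q^3R\ll N^{3/2}k,\qquad NX\ll N^{3/2}k^{1/3}.$$

Apply (9), and then Lemma 6 with $h=Nd^2/q^3\ge N^{-1/2}$. The second assertion of the lemma gives $\Psi(nh)\ll N^7n^{-1/2}$, so
$$\sum_{n>N^{30}}n^{\varepsilon-1}|\Psi(nh)|\ll1.$$
The first assertion with $Z=N^{30}$, together with the bounds of Deligne and Weil, now gives
$$\Sigma\ll N^{O(\varepsilon)}\sum_{d\mid q}\Big(\frac qd\Big)^{3/2}\Big(R^{1/2}+\frac{d\,(NX)^{1/2}}{q^{3/2}}\Big)\ll N^{O(\varepsilon)}\big(q^3R+NX\big)^{1/2}\ll N^{3/4+O(\varepsilon)}k^{1/2}.$$
This proves Theorem 5. ∎
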